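\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=28mm,a4paper]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{introtheorem}{Theorem}
\renewcommand{\theintrotheorem}{\Alph{introtheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\sep}{\mathrm{sep}}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Sha}{Sha}
\DeclareMathOperator{\Aut}{Aut}

\title[$p$-coverings and unirationality]{$p$-coverings and unirationality of supersingular K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

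\begin{document}

\begin{abstract}
We give a short proof of Zou's theorem that supersingular K3 surfaces of Artin invariant at most nine are unirational. As in his proof, the surface is swept out by the image of a rational curve on a generic twist. We obtain the separability of this curve from $c_2=24$, and we show that its image moves by recovering the twist from it. The argument needs no twistor spaces, twisted sheaves or derived equivalences, and in characteristic at least five it needs no special elliptic fibration.
\end{abstract}

\maketitle

\section{Introduction}

Fix an algebraically closed field $k$ of characteristic $p>0$. We call a K3 surface $Y$ over $k$ \emph{supersingular} when $\NS(Y)$ has rank $22$. This lattice then has determinant $-p^{2\sigma}$, where $\sigma=\sigma(Y)\in\{1,\dots,10\}$ is the \emph{Artin invariant}.

Artin, Rudakov, Shafarevich and Shioda conjectured that all such surfaces are unirational. Rudakov and Shafarevich settled the case $p=2$, and the case $p=3$, $\sigma\le6$ \cite{RS78}. For $p$ odd and $\sigma\le2$ the conjecture follows from work of Shioda and Ogus on Kummer surfaces \cite{Shi,Ogu}, and Pho and Shimada treated $p=5$, $\sigma\le3$ \cite{PS}. The approach of \cite{Lie} requires purely inseparable multisections, which do not exist in general \cite{BL22}. Zou has recently proved the following result \cite{Zou}.

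\begin{introtheorem}[Zou]\label{thm:main}
Let $Y$ be a supersingular K3 surface over $k$ with $\sigma(Y)\le9$. Then $Y$ is unirational.
\end{introtheorem}

Our purpose is to give a simpler proof, which assumes no result of \cite{Zou}. The content of the theorem lies in odd characteristic, and for $p=2$ we refer to \cite{RS78}. We prove nothing about unirationality in Artin invariant ten.

\subsection*{Strategy of the proof}
The outline is Zou's. One reduces to an elliptic K3 surface $J$ with a section and with $\sigma(J)=9$. Its Tate--Shafarevich group contains a family of classes depending on a parameter $a$. The generic class defines a K3 surface $X$ over $\overline{k(a)}$ and a rational map $m$ from $X$ to $J$, which is a twisted form of multiplication by $p$. One finds a smooth rational curve $M\subset X$ that is separable over the base, and shows that $m(M)$ sweeps out $J$ as $a$ varies. Rational multisections of twists were used earlier, to produce countably many rational curves, by Bogomolov and Tschinkel \cite{BT}; see also \cite{Tay}.

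Three observations shorten the proof.

\smallskip
(1) \emph{Curves of large degree are separable.} On an elliptic K3 surface with reduced fibers, an inseparable smooth rational multisection of degree $d$ satisfies $2d+2\le24$ (Lemma~\ref{lem:bound}). So we take $M$ of degree at least $12$. In \cite{Zou} the degree is $p$, and separability comes from a finiteness theorem for ordinary generic fibers. That proof also constructs special fibrations by Kneser's neighbor method, and has a second separability argument for $p=3$. Here any Jacobian fibration on $J$ will do for $p\ge5$, and for $p=3$ we write down one lattice.

\smallskip
(2) \emph{The curve $m(M)$ determines the pair $(X,m)$.} An automorphism of $\overline{k(a)}$ over $k$ fixes $m(M)$ exactly when it fixes the isomorphism class of this pair (Proposition~\ref{prop:stabilizer}). This shows both that the curve descends to the perfect closure of $k(a)$ and that it is not constant. It replaces the Lang--N\'eron theorem and the construction of a model over $k(a)$ as a moduli space of twisted sheaves.

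\smallskip
(3) \emph{The family of twists exists because $22>20$.} The part of Artin's description of the Brauer group that we need follows from the Cartier operator and B\'ezout's theorem (Proposition~\ref{prop:line}). The Artin invariant of a twist is found by computing a determinant (Proposition~\ref{prop:twist}). These two arguments replace the twistor theory of \cite{BL18}.

\smallskip
Smaller ideas taken from \cite{Zou} are credited where they occur. That paper also mentions an earlier and more elementary version of its argument. It does not reproduce that version, so we cannot compare with it.

\subsection*{Organization}
Section~\ref{sec:prelim} deals with lattices, twists and Brauer classes. We find the curve $M$ in Section~\ref{sec:separable} and study its image in Section~\ref{sec:coverings}. Theorem~\ref{thm:main} is deduced in Section~\ref{sec:proof}.

\subsection*{Conventions}
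In Sections~\ref{sec:prelim}--\ref{sec:coverings} the prime $p$ is odd. We write $k'$ for an algebraic closure of the rational function field $k(a)$. Results stated over $k$ will also be applied over $k'$. For a K3 surface $Y$ over $k$ we have $\NS(Y)=\Pic(Y)=\Pic(Y_{k'})$, so this extension preserves supersingularity and the Artin invariant. An element $\gamma\in\Aut(k'/k)$ acts on $k'(t)$ by fixing $t$, and a left superscript $\gamma$ denotes base change along $\gamma$. Cohomology is \'etale unless indicated otherwise.

A \emph{root} is a lattice vector of square $-2$. The hyperbolic plane is denoted by $U$, and $\Lambda(n)$ is the lattice $\Lambda$ with its form scaled by $n$. A genus-one fibration $Y\to\PP^1$ is \emph{elliptic} or \emph{quasi-elliptic} according as its geometric generic fiber is smooth or cuspidal. It is \emph{Jacobian} if it has a section. Its fiber class $f$ is primitive, and the negative definite lattice $f^\perp/\ZZ f$ is its \emph{frame}. A \emph{multisection} is an integral curve $M$ of degree $(M,f)>0$. It is \emph{separable} if $M\to\PP^1$ is.

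\section{Preliminaries}\label{sec:prelim}

\subsection{Lattices and genus-one fibrations}
We use the classification of supersingular K3 lattices \cite[\S\S1, 8]{RS81}; see also \cite[Ch.~17, \S2]{Huy}.

\begin{theorem}[Artin, Rudakov--Shafarevich]\label{thm:RS}
Let $Y$ be a supersingular K3 surface of Artin invariant $\sigma$. Up to isometry, $\NS(Y)$ is the unique even lattice of signature $(1,21)$ with discriminant group $(\ZZ/p)^{2\sigma}$.
\end{theorem}

The following standard facts hold on every K3 surface; see \cite{RS81} and \cite[Chs.~2 and~8]{Huy}.
\begin{itemize}
\item[(a)] If $r$ is a root, then $r$ or $-r$ is effective.
\item[(b)] Up to sign, an isotropic class can be made nef by a product of reflections in roots.
\item[(c)] A primitive nef isotropic class $f$ is the fiber class of a genus-one fibration. This fibration is Jacobian if and only if $(D,f)=1$ for some class $D$.
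\end{itemize}

\begin{lemma}\label{lem:roots}
An effective root $r$ on a K3 surface is a sum of classes of smooth rational curves.
\end{lemma}

\begin{proof}
Some component $\Theta$ of a divisor in $|r|$ has $(r,\Theta)=-n<0$. Then $\Theta^2<0$, so $\Theta$ is a smooth rational curve, and $r'=r-n\Theta$ is a root. If $r'$ is effective, we conclude by induction on the degree with respect to an ample class. Otherwise $n\Theta=r+(-r')$ is a sum of two effective classes. Since $|n\Theta|=\{n\Theta\}$, this forces $r=\Theta$.
\end{proof}

\begin{lemma}\label{lem:jacobian}
If $Y$ is a K3 surface with $\NS(Y)\cong U\perp W$, then $Y$ has a Jacobian genus-one fibration with frame $W$. Such a decomposition exists if $Y$ is supersingular and $\sigma(Y)\le9$.
\end{lemma}

\begin{proof}
For the first claim, apply (b) and (c) to an isotropic basis vector of $U$. By \cite[Corollary~1.13.5]{Nik}, an even indefinite lattice of rank $n$ has $U$ as an orthogonal summand if its discriminant group is generated by $n-3$ elements. This applies because $2\sigma(Y)\le19$.
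\end{proof}

\subsection{Singular fibers in Artin invariant nine}
We will work with fibrations that satisfy the condition
\begin{equation}\label{eq:star}
\text{every fiber is reduced and has fewer than $p$ components.}\tag{$\star$}
\end{equation}
The rank argument in the next proof is taken from \cite[\S2.2]{Zou}.

\begin{lemma}\label{lem:nine}
A supersingular K3 surface $J$ with $\sigma(J)=9$ has a Jacobian genus-one fibration that satisfies \eqref{eq:star} and whose frame $W$ has the following properties.
\begin{itemize}
\item[(i)] The roots of $W$ span a sublattice of rank at most two.
\item[(ii)] There is $v_0\in W$ with $v_0^2\equiv-2\pmod p$.
\end{itemize}
\end{lemma}

\begin{proof}
The frame $W$ of any Jacobian fibration on $J$ has rank $20$ and discriminant group $(\ZZ/p)^{18}$. Hence the quadratic form on $W/pW$ has rank two. Such a form represents every element of $\mathbb F_p$, which gives (ii).

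For $p\ge5$, take any Jacobian fibration. Three distinct simple roots of $W$ would have Gram determinant $-8$, $-6$ or $-4$. These numbers are prime to $p$, so (i) holds. Every fiber therefore has at most three components, and it is reduced by Kodaira's list \cite[\S4]{SS}.

For $p=3$, let $E_6$ and $E_8$ be the positive definite root lattices. The lattice $E_6^\vee(3)$ has discriminant group $(\ZZ/3)^5$, and its norms are congruent to $0$ or $4$ modulo $6$. Thus
\[
W=E_6^\vee(-3)\perp E_6^\vee(-3)\perp E_8(-3)
\]
is even of rank $20$, has discriminant group $(\ZZ/3)^{18}$, and has no roots. By Theorem~\ref{thm:RS} and Lemma~\ref{lem:jacobian}, it is the frame of a Jacobian fibration on $J$. All fibers of this fibration are integral.
\end{proof}

\subsection{Artin--Tate twists}
Let $\pi\colon J\to\PP^1$ be a Jacobian elliptic fibration on a K3 surface, with generic fiber $E$ over $K=k(t)$. The smooth locus $\cE$ of $\pi$ is the N\'eron model of $E$. We also regard it as a sheaf on the small \'etale site of $\PP^1$. The group
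\[
\Sha(E)=H^1(\PP^1,\cE)\subset H^1(K,E)
\]
classifies the $E$-torsors that have points \'etale locally on $\PP^1$. Restricting a divisor to the generic fiber and summing its points defines a homomorphism $R^1\pi_*\Gm\to\cE$. We need the following classical theorem \cite[Corollaire~3.2 and \S4]{Gro}.

\begin{theorem}[Artin, Grothendieck]\label{thm:AG}
One has $R^q\pi_*\Gm=0$ for $q\ge2$. The resulting morphism
\[
R\pi_*\Gm\longrightarrow(R^1\pi_*\Gm)[-1]\longrightarrow\cE[-1]
\]
induces on $H^2$ an isomorphism $\Br(J)\cong\Sha(E)$.
\end{theorem}

An \emph{Artin--Tate twist} of $J$ is the minimal regular model $X\to\PP^1$ of a torsor $T$ with $0\ne[T]\in\Sha(E)$. Minimal models commute with \'etale base change. Hence $X$ is isomorphic to $J$ \'etale locally on $\PP^1$, and the transition maps are translations.

The next statement is proved in \cite[\S2.3]{Zou} by a twisted derived equivalence. We use instead a determinant formula, which for complex K3 surfaces is in \cite{Keu}.

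\begin{proposition}\label{prop:twist}
If $J$ is supersingular, then an Artin--Tate twist $X$ of $J$ is a supersingular K3 surface with $\sigma(X)=\sigma(J)+1$, and there is a dominant rational map $X\dashrightarrow J$.
\end{proposition}

\begin{proof}
Translations act trivially on the line bundles $\pi_*\omega_{J/\PP^1}=\Oh(2)$ and $R^1\pi_*\Oh_J=\Oh(-2)$. So $\omega_{X/\PP^1}$ is the pullback of $\Oh(2)$, and the first higher direct image of $\Oh_X$ is $\Oh(-2)$. Thus $\omega_X\cong\Oh_X$ and $H^1(X,\Oh_X)=0$, so $X$ is a K3 surface. If $D$ is a divisor of degree $d>0$ on $T$, then $x\mapsto d[x]-D$ is a finite morphism $T\to E$. This gives the dominant map.

For $Y\in\{X,J\}$, let $W_Y$ be the frame and $R_Y\subset W_Y$ the sublattice generated by the fiber components. The fibers of $X$ and $J$ agree, so $R_X\cong R_J$. Since $\Br(K)=0$, restriction to the generic fiber identifies $W_Y/R_Y$ with $E(K)$. Projection orthogonal to $R_Y$ then defines a quadratic form on $E(K)$, namely $P\mapsto D_Y^2$. Here $D_Y$ is a $\QQ$-divisor on $Y$ that represents $P$ on the generic fiber and is orthogonal to all fiber components.

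This form is the same for $X$ and $J$. To see this, split $T$ over an extension of $K$ of finite degree $n$. We obtain a smooth projective surface with morphisms of degree $n$ to both $X$ and $J$ over $\PP^1$. The pullbacks of $D_X$ and $D_J$ are orthogonal to all vertical curves, and their classes differ by a vertical class. They therefore have the same square, that is, $nD_X^2=nD_J^2$.

The rank and determinant of $W_Y$ are determined by the lattice $R_Y$, the group $E(K)$ and this form. Hence they agree for $X$ and $J$, and $X$ is supersingular. Write $(f,\NS(Y))=d_Y\ZZ$ with $d_Y>0$. Extending $f$ to a basis of $f^\perp$, and then to a basis of $\NS(Y)$, gives
\[
|\det\NS(Y)|=d_Y^2\,|\det W_Y|.
\]
By (c), $d_J=1$ and $d_X>1$. The class of $f/d_X$ has order $d_X$ in the discriminant group of $\NS(X)$, so $d_X=p$. Thus $\sigma(X)=\sigma(J)+1$.
\end{proof}

\subsection{A line of Brauer classes}
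On the small \'etale site of a smooth variety $Y$, the $p$th power map of $\Gm$ is injective. Let $\nu$ be its cokernel. There is an exact sequence
\begin{equation}\label{eq:kummer}
0\longrightarrow\Pic(Y)/p\longrightarrow H^1(Y,\nu)\longrightarrow\Br(Y)[p]\longrightarrow0.
\end{equation}
The following is a weak form of a theorem of Artin \cite{Art}; see \cite{Lb,BL18} for the full statement.

\begin{proposition}\label{prop:line}
Let $Y$ be a supersingular K3 surface over $k$. Then $\Br(Y)[p]$ is infinite, and there is an injective $\Aut(k'/k)$-equivariant homomorphism $k'\to H^1(Y_{k'},\nu)$.
\end{proposition}

\begin{proof}
Let $\iota\colon Z^1\to\Omega^1_Y$ be the inclusion of the closed one-forms and $\mathcal C\colon Z^1\to\Omega^1_Y$ the Cartier operator. The sequence of \'etale sheaves
\[
0\longrightarrow\nu\xrightarrow{\ d\log\ }Z^1\xrightarrow{\ \iota-\mathcal C\ }\Omega^1_Y\longrightarrow0
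\]
is exact \cite[Ch.~0, \S2]{Ill}. Every K3 surface has $h^0(\Omega^1_Y)=0$ and $h^1(\Omega^1_Y)=20$ \cite{RS76}. So $H^1(Y,\nu)$ is the kernel of $\iota-\mathcal C$ on $H^1(Y,Z^1)$.

The sheaf $Z^1$ is coherent over $\Oh_Y^p$, so $H^1(Y,Z^1)$ has a finite $k$-basis $e_1,\dots,e_n$. The element $\sum y_i^pe_i$ lies in the kernel exactly when
\[
\sum_{i=1}^n\bigl(y_i^p\,\iota(e_i)-y_i\,\mathcal C(e_i)\bigr)=0\qquad\text{in }H^1(Y,\Omega^1_Y)\cong k^{20}.
\]
These are $20$ additive equations of degree at most $p$. They define a closed subgroup $G\subset\Ga^n$ over $k$ with $G(k)=H^1(Y,\nu)$. The cohomology of $Z^1$ and $\Omega^1_Y$ commutes with the extension $k'/k$, so we also have $G(k')=H^1(Y_{k'},\nu)$, equivariantly.

If $G(k)$ were finite, it would have at most $p^{20}$ elements by B\'ezout's inequality \cite[Example~12.3.1]{Ful}. But it contains $\Pic(Y)/p$, which has $p^{22}$ elements. Hence $G(k)$ is infinite, and so is $\Br(Y)[p]$ by \eqref{eq:kummer}. The reduced identity component of $G$ is a nontrivial smooth connected unipotent group over $k$, so it contains a copy of $\Ga$. Taking $k'$-points gives the required homomorphism.
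\end{proof}

\section{Separable multisections of large degree}\label{sec:separable}

\subsection{A degree bound for inseparable multisections}
An inseparable multisection is everywhere tangent to the fibers. We apply to it the usual count of the singularities of a foliation along an invariant curve; compare \cite[Ch.~2]{Bru}.

\begin{lemma}\label{lem:bound}
Let $\pi\colon X\to\PP^1$ be an elliptic fibration on a K3 surface, with reduced fibers. Then every smooth rational multisection of degree at least $12$ is separable.
\end{lemma}

\begin{proof}
The differential $\pi^*\Omega^1_{\PP^1}\to\Omega^1_X$ is a section $s$ of $\Omega^1_X(2f)$. Its zero scheme $S$ is supported at the singular points of the fibers, so it is finite. Since $\omega_X\cong\Oh_X$ and $f^2=0$, its length is
\[
c_2\bigl(\Omega^1_X(2f)\bigr)=c_2(X)=24.
\]
Let $M\cong\PP^1$ be an inseparable multisection of degree $d$. Consider the exact sequence of vector bundles
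\[
0\longrightarrow\Oh_X(2f-M)|_M\longrightarrow\Omega^1_X(2f)|_M\longrightarrow\Omega^1_M(2f)\longrightarrow0.
\]
The image of $s|_M$ on the right is the differential of $\pi|_M$, which is zero. So $s|_M$ is a section of the line bundle on the left, whose degree is $2d-M^2=2d+2$. The zero scheme of this section is the finite scheme $S\cap M$. Hence $2d+2\le24$, that is, $d\le11$.
\end{proof}

\subsection{Smooth rational curves on a twist}
To find curves of large degree, we look for curves of small degree with respect to a second isotropic class. The formula for the roots $r_v$ below is the one in \cite[\S2.1]{Zou}, where it is applied to the fiber class itself.

\begin{proposition}\label{prop:separable}
Let $J\to\PP^1$ be as in Lemma~\ref{lem:nine}, and assume that it is elliptic. Then every Artin--Tate twist $X\to\PP^1$ of $J$ has a separable smooth rational multisection.
\end{proposition}

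\begin{proof}
Let $f$ be the fiber class of $X$ and put $N=\NS(X)$. The fibers of $X$ are reduced. By Lemma~\ref{lem:bound}, it suffices to show that $(M,f)$ is unbounded as $M$ runs over the smooth rational curves on $X$.

Proposition~\ref{prop:twist} gives $\sigma(X)=10$. By Theorem~\ref{thm:RS} we may write
\[
N=(\ZZ g+\ZZ h)\perp W,\qquad g^2=h^2=0,\quad(g,h)=p,
\]
with $W$ as in Lemma~\ref{lem:nine}. The vectors $g$ and $h$ are independent in $N/pN$. After exchanging them if necessary, $g\not\equiv\pm f\pmod{pN}$. Since $(g,N)=p\ZZ$, reflections in roots fix the class of $g$ in $N/pN$. Applying the isometry in (b) to the whole decomposition, we may therefore assume that $g$ is nef and $g\ne f$. Then $(f+g)^2=2(f,g)>0$ by the Hodge index theorem.

For $v\in v_0+pW$, the integer $v^2+2$ is divisible by $2p$. Put
\[
r_v=h+v-\frac{v^2+2}{2p}\,g.
\]
Then $r_v^2=-2$ and $(r_v,g)=p$. As $g$ is nef, $r_v$ is effective by (a), so it is a sum of smooth rational curves by Lemma~\ref{lem:roots}. Each summand meets $g$ in a nonnegative multiple of $p$. Thus one summand $M_v$ has $(M_v,g)=p$, and the others are roots in $g^\perp=\ZZ g\perp W$. Consequently the $W$-component of $M_v$ is congruent to $v$ modulo the sublattice spanned by the roots of $W$. That sublattice has rank at most two, so there are infinitely many distinct curves $M_v$.

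The orthogonal complement of $f+g$ is negative definite. Hence only finitely many roots have a given intersection number with $f+g$. It follows that the positive integers $(M_v,f+g)=(M_v,f)+p$ are unbounded.
\end{proof}

\section{$p$-coverings and unirationality}\label{sec:coverings}

In this section $\pi\colon J\to\PP^1$ is a Jacobian elliptic fibration satisfying \eqref{eq:star} on a supersingular K3 surface over $k$.

\subsection{Separable $p$-torsion and $p$-coverings}
Let $E$ be the generic fiber of $\pi$, over $K=k(t)$. As in \cite[\S4]{Zou}, we need $E$ to have no separable points of order $p$. Under \eqref{eq:star} this is automatic.

\begin{lemma}\label{lem:torsion}
One has $E(K^{\sep})[p]=0$.
\end{lemma}

\begin{proof}
Suppose not. Then $E$ is ordinary, and dividing by this group gives a separable isogeny $E\to E_1$ of degree $p$ over $K$. The dual isogeny is inseparable, so $E\cong E_1^{(p)}$ and $j(E)\in K^p$. A pole of $j(E)$ would have order $n\ge p$. As $p\ne2$, the fiber there would be of type $\mathrm I_n$ or $\mathrm I_n^*$ \cite[\S4]{SS}, contrary to \eqref{eq:star}. So $j(E)$ is constant, and $E$ is a form of an ordinary elliptic curve $E_0$ over $k$.

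The curves $E$ and $E_0$ become isomorphic over an extension $k(B)/K$, with $B$ a smooth projective curve, whose degree divides $|\Aut(E_0)|$. This order is $2$, $4$ or $6$, and it is $2$ if $p=3$, so it is prime to $p$. Restriction therefore embeds $\Sha(E)[p]$ into $H^1(B,E_0)[p]$. Since $E_0[p]\cong\ZZ/p\times\mu_p$, the latter group is a quotient of the finite group
\[
H^1_{\mathrm{fppf}}(B,E_0[p])\cong H^1(B,\ZZ/p)\times\Pic(B)[p].
\]
But $\Sha(E)[p]$ is infinite by Theorem~\ref{thm:AG} and Proposition~\ref{prop:line}.
\end{proof}

A \emph{$p$-covering} of $E$ is an $E$-torsor $T$ with a $K$-morphism $m\colon T\to E$ such that $m(x+Q)=m(x)+pQ$. An isomorphism of $p$-coverings is an isomorphism of torsors that commutes with the maps to $E$. This is the classical language of descent \cite{Cas}; for $p$-descent in characteristic $p$, see \cite{Vol}. As $T$ is smooth, it has $K^{\sep}$-points, and $m(T(K^{\sep}))$ is a coset of $pE(K^{\sep})$. This coset determines the covering.

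\begin{lemma}\label{lem:rigid}
Let $(T_1,m_1)$ and $(T_2,m_2)$ be $p$-coverings of $E$. If $m_1(x_1)=m_2(x_2)$ for some $x_i\in T_i(K^{\sep})$, then the two coverings are isomorphic over $K$.
\end{lemma}

\begin{proof}
The map $x_1+Q\mapsto x_2+Q$ is an isomorphism of $p$-coverings over $K^{\sep}$. It is the only one, because $m_2$ is injective on $T_2(K^{\sep})$ by Lemma~\ref{lem:torsion}. So it is Galois invariant and descends to $K$.
\end{proof}

\subsection{The generic $p$-covering}
For the rest of this section, put $J'=J_{k'}$ and $K=k'(t)$. We now write $E$ and $\cE$ for the generic fiber and the smooth locus of $J'\to\PP^1_{k'}$. Lemmas~\ref{lem:torsion} and~\ref{lem:rigid} apply to $J'$.

\begin{proposition}\label{prop:generic}
There is a $p$-covering $(T,m)$ of $E$, with $0\ne[T]\in\Sha(E)$, whose isomorphism class is fixed by $\Aut(k'/k(a))$ but not by $\Aut(k'/k)$.
\end{proposition}

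\begin{proof}
By Lemma~\ref{lem:torsion}, multiplication by $p$ is injective on the \'etale sheaf $\cE$. Let $\cE/p$ be its cokernel, and let $\delta\colon H^0(\PP^1,\cE/p)\to\Sha(E)$ be the connecting map.

Each $\xi\in H^0(\PP^1,\cE/p)$ defines a $p$-covering. Lift $\xi$ to sections $P_i$ of $\cE$ on an \'etale cover, and write $P_j-P_i=pQ_{ij}$. The $Q_{ij}$ are unique, so they form a cocycle. This cocycle defines a torsor $T_\xi$ of class $\delta(\xi)$, with local points $x_i$ such that $x_j-x_i=Q_{ij}$. The maps
\[
x\longmapsto P_i+p(x-x_i)
\]
agree on overlaps and define $m_\xi\colon T_\xi\to E$. By Lemma~\ref{lem:rigid}, the isomorphism class of $(T_\xi,m_\xi)$ does not depend on the choices. Its formation therefore commutes with $\Aut(k'/k)$.

Now tensor the morphism in Theorem~\ref{thm:AG} with the complex $[\ZZ\xrightarrow{p}\ZZ]$ in degrees $-1$ and $0$. Since $p$ is injective on $\Gm$ and on $\cE$, the result is a morphism $R\pi_*\nu\to(\cE/p)[-1]$. It gives an $\Aut(k'/k)$-equivariant square, commutative up to sign:
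\[
\begin{array}{ccc}
H^1(J',\nu)&\longrightarrow&\Br(J')\\[2pt]
\big\downarrow&&\big\downarrow\rlap{$\scriptstyle\cong$}\\[2pt]
H^0(\PP^1,\cE/p)&\xrightarrow{\ \delta\ }&\Sha(E).
\end{array}
\]
The top arrow has finite kernel by \eqref{eq:kummer}. Composing the left arrow with the map of Proposition~\ref{prop:line}, we get an equivariant homomorphism $k'\to H^0(\PP^1,\cE/p)$, $c\mapsto\xi_c$, such that $c\mapsto\delta(\xi_c)$ has finite kernel.

Let $(T,m)$ be the covering defined by $\xi_a$. Its isomorphism class is fixed by $\Aut(k'/k(a))$. Choose $\lambda\in k$ with $\delta(\xi_\lambda)\ne0$, and $\gamma\in\Aut(k'/k)$ with $\gamma(a)=a+\lambda$. Then
\[
[{}^\gamma T]=[T]+\delta(\xi_\lambda)\ne[T].
\]
So $\gamma$ moves the class of $(T,m)$, and $[T]\ne0$.
\end{proof}

\subsection{Sweeping out the surface}
In the next proof, the use of component groups follows \cite[\S3.2]{Zou}.

\begin{proposition}\label{prop:stabilizer}
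Let $(T,m)$ be a $p$-covering of $E$ with $0\ne[T]\in\Sha(E)$, and let $X$ be the corresponding Artin--Tate twist of $J'$. Let $M\subset X$ be a separable smooth rational multisection, and let $C\subset J'$ be the closure of the image of its generic point under $m$. Then $C$ is a rational curve, and for every $\gamma\in\Aut(k'/k)$,
\[
{}^\gamma C=C\quad\Longleftrightarrow\quad({}^\gamma T,{}^\gamma m)\cong(T,m).
\]
\end{proposition}

\begin{proof}
The curve $C$ is a multisection dominated by $M$, so it is rational by L\"uroth's theorem.

Suppose that ${}^\gamma C=C$. A $\overline K$-point of the generic fiber of $C$ lifts to a $\overline K$-point of $M$ and to a $\overline K$-point of ${}^\gamma M$. Both multisections are separable, so both lifts are defined over $K^{\sep}$. The two coverings are then isomorphic by Lemma~\ref{lem:rigid}.

For the converse, we first compare Picard groups. The smooth locus $X^\circ$ of $X\to\PP^1$ has finite complement, since the fibers are reduced. The map $m$ extends to a morphism $X^\circ\to\cE$, which \'etale locally on $\PP^1$ is multiplication by $p$ on $\cE$ followed by a translation. This gives a homomorphism
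\[
m^*\colon\Pic(J)=\Pic(J')\longrightarrow\Pic(X^\circ)=\Pic(X).
\]
By \eqref{eq:star}, the component groups of $\cE$ have order prime to $p$. So $m$ is bijective on the components of each fiber. As the fibers are reduced, every fiber component of $X$ is the pullback of a fiber component of $J'$. Hence the cokernel of $m^*$ equals the cokernel of $\Pic(E)\to\Pic(T)$. The latter map multiplies degrees by $p^2$, and it is multiplication by $p$ on $\Pic^0(E)=E(K)=\Pic^0(T)$. Its cokernel is therefore killed by $p^3$. In particular,
\[
p^3M\sim m^*D\qquad\text{for a divisor $D$ on $J$, defined over $k$.}
\]

Now let $\phi\colon{}^\gamma T\to T$ be an isomorphism with $m\circ\phi={}^\gamma m$. It extends to an isomorphism ${}^\gamma X\to X$ of minimal models. Since ${}^\gamma D=D$, we have
\[
p^3\cdot{}^\gamma M\sim({}^\gamma m)^*D=\phi^*m^*D\sim p^3\,\phi^{-1}(M).
\]
So the integral curves ${}^\gamma M$ and $\phi^{-1}(M)$ have intersection number $M^2=-2$, and they coincide. Applying ${}^\gamma m=m\circ\phi$ gives ${}^\gamma C=C$.
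\end{proof}

We pass from a moving curve to unirationality by Tsen's theorem, as in \cite{Zou}. It is enough to descend the curve to the perfect closure of $k(a)$.

\begin{lemma}\label{lem:sweep}
Let $Y$ be a smooth projective surface over $k$. Suppose that $Y_{k'}$ contains an integral rational curve $C$ that is invariant under $\Aut(k'/k(a))$ but not under $\Aut(k'/k)$. Then $Y$ is unirational.
\end{lemma}

\begin{proof}
The field $L=\bigcup_nk(a^{1/p^n})$ is perfect, with absolute Galois group $\Aut(k'/k(a))$. So $C$ descends to a curve over $L$, whose normalization is a smooth conic. By Tsen's theorem this conic is $\PP^1_L$. The morphism $\PP^1_L\to Y_L$ is defined over $k(b)$ for some $b=a^{1/p^n}$. It thus gives a rational map
\[
\operatorname{Spec}k[b]\times\PP^1_k\dashrightarrow Y.
\]
If this map were not dominant, its image would lie in an integral curve $C_0\subset Y$. Then $C=(C_0)_{k'}$ would be invariant under $\Aut(k'/k)$, contrary to the hypothesis.
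\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In characteristic two all supersingular K3 surfaces are unirational \cite{RS78}, so let $p$ be odd. We recall that a surface with a quasi-elliptic fibration over $\PP^1$ is unirational: apply Lemma~\ref{lem:sweep} to the fiber over $t=a$. We argue by descending induction on $\sigma(Y)$.

Suppose that $\sigma(Y)=9$, and give $J=Y$ the fibration of Lemma~\ref{lem:nine}. We may assume that it is elliptic. Let $(T,m)$ be the $p$-covering of Proposition~\ref{prop:generic}, and let $X$ be the corresponding Artin--Tate twist of $J_{k'}$. By Proposition~\ref{prop:separable}, applied over $k'$, the surface $X$ has a separable smooth rational multisection. By Proposition~\ref{prop:stabilizer}, its image in $J_{k'}$ is a rational curve that is invariant under $\Aut(k'/k(a))$ but not under $\Aut(k'/k)$. Lemma~\ref{lem:sweep} shows that $Y$ is unirational.

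Suppose that $\sigma(Y)\le8$. By Lemma~\ref{lem:jacobian}, $Y$ has a Jacobian genus-one fibration, which we may again assume to be elliptic. Its Tate--Shafarevich group is nonzero by Theorem~\ref{thm:AG} and Proposition~\ref{prop:line}. By Proposition~\ref{prop:twist}, $Y$ is dominated by a supersingular K3 surface over $k$ of Artin invariant $\sigma(Y)+1$. That surface is unirational by induction, and hence so is $Y$.
\end{proof}

\begin{thebibliography}{RS81}

\bibitem[Art]{Art} M.~Artin, \emph{Supersingular K3 surfaces}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{7} (1974), 543--567.

\bibitem[BL18]{BL18} D.~Bragg and M.~Lieblich, \emph{Twistor spaces for supersingular K3 surfaces}, arXiv:1804.07282.

\bibitem[BL22]{BL22} D.~Bragg and M.~Lieblich, \emph{Perfect points on curves of genus one and consequences for supersingular K3 surfaces}, Compos. Math. \textbf{158} (2022); arXiv:1904.04803.

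\bibitem[Bru]{Bru} M.~Brunella, \emph{Birational geometry of foliations}, IMPA Monographs 1, Springer, 2015.

\bibitem[BT]{BT} F.~Bogomolov and Yu.~Tschinkel, \emph{Density of rational points on elliptic K3 surfaces}, Asian J. Math. \textbf{4} (2000), 351--368.

\bibitem[Cas]{Cas} J.~W.~S. Cassels, \emph{Diophantine equations with special reference to elliptic curves}, J. London Math. Soc. \textbf{41} (1966), 193--291.

\bibitem[Ful]{Ful} W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[Gro]{Gro} A.~Grothendieck, \emph{Le groupe de Brauer III}, Dix expos\'es sur la cohomologie des sch\'emas, North-Holland, 1968, 88--188.

\bibitem[Huy]{Huy} D.~Huybrechts, \emph{Lectures on K3 surfaces}, Cambridge University Press, 2016.

\bibitem[Ill]{Ill} L.~Illusie, \emph{Complexe de de Rham--Witt et cohomologie cristalline}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{12} (1979), 501--661.

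\bibitem[Keu]{Keu} J.~Keum, \emph{A note on elliptic K3 surfaces}, Trans. Amer. Math. Soc. \textbf{352} (2000), 2077--2086.

\bibitem[Lb]{Lb} M.~Lieblich, \emph{Rational curves in the moduli of supersingular K3 surfaces}, arXiv:1507.08387.

\bibitem[Lie]{Lie} C.~Liedtke, \emph{Supersingular K3 surfaces are unirational}, Invent. Math. \textbf{200} (2015), 979--1014.

\bibitem[Nik]{Nik} V.~V. Nikulin, \emph{Integral symmetric bilinear forms and some of their applications}, Math. USSR-Izv. \textbf{14} (1980), 103--167.

\bibitem[Ogu]{Ogu} A.~Ogus, \emph{Supersingular K3 crystals}, Ast\'erisque \textbf{64} (1979), 3--86.

\bibitem[PS]{PS} D.~T. Pho and I.~Shimada, \emph{Unirationality of certain supersingular K3 surfaces in characteristic 5}, Manuscripta Math. \textbf{121} (2006), 425--435.

\bibitem[RS76]{RS76} A.~N. Rudakov and I.~R. Shafarevich, \emph{Inseparable morphisms of algebraic surfaces}, Math. USSR-Izv. \textbf{10} (1976), 1205--1237.

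\bibitem[RS78]{RS78} A.~N. Rudakov and I.~R. Shafarevich, \emph{Supersingular K3 surfaces over fields of characteristic 2}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{42} (1978), 848--869.

\bibitem[RS81]{RS81} A.~N. Rudakov and I.~R. Shafarevich, \emph{Surfaces of type K3 over fields of finite characteristic}, Current problems in mathematics 18, VINITI, Moscow, 1981, 115--207.

\bibitem[Shi]{Shi} T.~Shioda, \emph{Some results on unirationality of algebraic surfaces}, Math. Ann. \textbf{230} (1977), 153--168.

\bibitem[SS]{SS} M.~Sch\"utt and T.~Shioda, \emph{Elliptic surfaces}, Algebraic geometry in East Asia (Seoul 2008), Math. Soc. Japan, 2010, 51--160.

\bibitem[Tay]{Tay} S.~Tayou, \emph{Rational curves on elliptic K3 surfaces}, arXiv:1805.07975.

\bibitem[Vol]{Vol} J.~F. Voloch, \emph{Explicit $p$-descent for elliptic curves in characteristic $p$}, Compositio Math. \textbf{74} (1990), 247--258.

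\bibitem[Zou]{Zou} H.~Zou, \emph{Rational multisections and unirationality of supersingular K3 surfaces}, arXiv:2611.26115.

\end{thebibliography}

\end{document}
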